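\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\VV{{\mathbb V}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\W{{\mathcal W}}
\def\D{{\mathcal D}}
\def\m{{\mathfrak m}}
\def\Pic{\operatorname{Pic}}
\def\Num{\operatorname{Num}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\sEnd{\operatorname{\mathcal{E}\mathit{nd}}}
\def\ord{\operatorname{ord}}
\def\Or{\operatorname{O}}

\begin{document}

\title[Unirationality of moduli of Enriques surfaces]{The unirationality problem for moduli spaces of polarized Enriques surfaces}
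\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all unirational components of the moduli spaces of polarized and of numerically polarized complex Enriques surfaces. A component is unirational precisely when the root system orthogonal to the polarization contains $A_4$, $D_4$ or $2A_3$, and every component of negative Kodaira dimension is unirational. The condition can be read off from Knutsen's $\phi$-vector. In particular, all components of genus $g\leq 42$ and all components with $\phi\leq 7$ are unirational, and both bounds are sharp. The parametrization in the case $2A_3$ comes from the composition of binary quadratic forms over $\PP^1\times\PP^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E_g$ be the moduli space of pairs $(S,L)$, where $S$ is a complex Enriques surface and $L$ is an ample line bundle with $L^2=2g-2$. Let $\widehat\E_g$ be the corresponding space of pairs $(S,[L])$, where $[L]$ is the class of $L$ in $\Num S\simeq\mathfrak N:=U\oplus E_8(-1)$. All components of these spaces have dimension ten. Those of $\widehat\E_g$ are open subsets of orthogonal modular varieties \cite{GH}, whose groups fall into $87$ conjugacy classes \cite{DH}. Knutsen \cite{Kn} classified the components of $\E_g$ by means of an invariant $\underline\phi(L)=(\phi_1,\ldots,\phi_{10})$, called the $\phi$-vector. Its first entry is $\phi(L)$, the least degree of a nonzero effective isotropic divisor.

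The moduli space of unpolarized Enriques surfaces is rational \cite{Ko1}. Dolgachev \cite[\S 4]{Do} records the conjecture that the polarized spaces are always unirational, or at least of negative Kodaira dimension. On the other hand, Gritsenko and Hulek \cite{GH} showed that infinitely many components of the spaces $\widehat\E_g$ are birational to the moduli space of Enriques surfaces with a level-$2$ structure, which Gritsenko had announced to be of general type. This leaves two questions:
\begin{itemize}
\item[(1)] Which components of $\E_g$ and $\widehat\E_g$ are unirational?
\item[(2)] Is every component of negative Kodaira dimension unirational?
\end{itemize}

The following is known. The components with $(g,\phi)=(3,2)$ and $(4,2)$ are rational \cite{Ca,Do}, and the one with $(g,\phi)=(6,3)$ is unirational \cite{Ve2}. All components of $\widehat\E_g$ with $g\leq17$ have negative Kodaira dimension \cite{GH}. The strongest results on (1) are due to Ciliberto, Dedieu, Galati and Knutsen \cite{CDGK}. They give infinitely many unirational components of the spaces $\E_g$. These include all components with $\phi\leq4$, and all with $g\leq20$ except two, of genus $16$ and $17$, which are shown to be uniruled. The final remark of \cite{Kn} suggests that coincidences among the $\phi_i$ might be responsible for unirationality.

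We answer both questions. Let
\[ R(L):=\{r\in\Num S \;|\; r^2=-2,\ r\cdot L=0\}. \]
This is a finite root system, whose type is constant on each component of $\E_g$.

\begin{thm}\label{main}
Let $\E'$ be the irreducible component of $\E_g$ containing $(S,L)$, and let $\widehat\E'$ be its image in $\widehat\E_g$. The following are equivalent:
\begin{itemize}
\item[(a)] $\E'$ is unirational;
\item[(b)] $\widehat\E'$ is unirational;
\item[(c)] $\E'$ has negative Kodaira dimension;
\item[(d)] $\widehat\E'$ has negative Kodaira dimension;
\item[(e)] the Dynkin diagram of $R(L)$ has a subdiagram $A_4$, $D_4$ or $2A_3$.
\end{itemize}
\end{thm}

Subdiagrams are always full subgraphs. Condition (e) is immediate to check from the $\phi$-vector. Let $T$ be the tree formed by a chain of nodes $1,\ldots,9$ and a node $0$ joined to node $7$. By Lemma \ref{diagram}, the diagram of $R(L)$ is the subdiagram of $T$ that contains
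\begin{equation}\label{nodes}
\begin{cases}
\text{node $i$, for $1\leq i\leq 9$,} & \text{if and only if } \phi_i=\phi_{i+1},\\
\text{node $0$} & \text{if and only if } \phi_1+\cdots+\phi_7=2(\phi_8+\phi_9+\phi_{10}).
\end{cases}
\end{equation}
This gives the exact range in which the unirationality conjecture holds.

\begin{corollary}\label{bounds}
All components of $\E_g$ and $\widehat\E_g$ with $g\leq42$ or with $\phi\leq7$ are unirational. The space $\E_{43}$ has exactly one component that is not unirational, namely the one with $\phi$-vector $(8,8,8,9,9,9,9,10,10,10)$.
\end{corollary}

The main content of Theorem \ref{main} is the implication (e)$\Rightarrow$(a). It requires one construction for each of the three diagrams.

For $A_4$ we recover the surface from three elliptic curves on it. This develops the method of \cite{Ve2,CDGK}, which parametrizes Enriques sextics through prescribed elliptic curves. For $D_4$ we use the model of the $K3$ cover as an intersection of three quadrics, due to Verra and Cossec \cite{Ve1,Co}.

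The case $2A_3$ needs a different idea. We push two line bundles forward from the $K3$ cover to $\PP^1\times\PP^1$ and study the multiplication map between the resulting rank two bundles. This is the composition of binary quadratic forms in the sense of \cite{Bh,Wo}; compare \cite{BHK} for parametrizations of $K3$ surfaces by tensors. We show that the two bundles become isomorphic, up to a $2$-torsion twist, along a canonically defined elliptic curve. The surface can then be rebuilt from that curve by linear algebra alone. The curve and the twist play a role similar to that of the curve of jumping lines and its theta characteristic in \cite{Ba}.

To show that the list in (e) is complete we use a Borcherds product. Such products were applied to Enriques surfaces with level structure in \cite{Ko2,GH}. We do not compute the Kodaira dimension when it is nonnegative.

Section \ref{sec:prel} contains the lattice theory and a criterion for unirationality. The cases $A_4$ and $D_4$ are treated in \S\ref{sec:AD}, and the case $2A_3$ in \S\ref{sec:comp}. In \S\ref{sec:form} we construct a pluricanonical form on the remaining components. Theorem \ref{main} and Corollary \ref{bounds} are proved in \S\ref{sec:proof}.

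\section{Root systems and half-fibers}\label{sec:prel}

A \emph{root} is a class or a line bundle of square $-2$. We write line bundles on $S$ additively and put $K:=K_S$.

By \cite[Def.~1.2 and Thm.~1.3]{Kn}, there are effective isotropic classes $E_1,\ldots,E_{10}$ with $E_i\cdot E_j=1$ for $i\neq j$ and $E_i\cdot L=\phi_i$. Moreover $\phi_1\leq\cdots\leq\phi_{10}$ and $\phi_1+\cdots+\phi_7\geq2(\phi_8+\phi_9+\phi_{10})$. The class $D:=\frac13\sum E_i$ is integral, with $D^2=10$ and $D\cdot E_i=3$. Set
\[ \alpha_i:=E_{i+1}-E_i\quad(1\leq i\leq9),\qquad \alpha_0:=D-E_8-E_9-E_{10}. \]

\begin{lemma}\label{diagram}
The $\alpha_i$ indexed by the nodes \eqref{nodes} are simple roots for $R(L)$. The stabilizer of $[L]$ in $\Or(\Num S)$ is the Weyl group of $R(L)$.
\end{lemma}

\begin{proof}
The $\alpha_i$ are roots with diagram $T$. Hence they form a basis of $\Num S$, and their reflections generate the group of isometries preserving the positive cone \cite[Ch.~II]{CD}. We have $L\cdot\alpha_i\geq0$ for all $i$, with equality exactly as in \eqref{nodes}. Finally, the stabilizer of a point in the fundamental chamber of a Coxeter group is generated by the simple reflections that fix it.
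\end{proof}

From now on $S$ is very general, and $\pi:X\to S$ is its $K3$ cover, with involution $\sigma$. We use the following standard facts \cite{BHPV,CD}.
\begin{itemize}
\item $\Pic X=\pi^*\Num S$, and $S$ has no curves of negative square. So a line bundle of negative square has $h^0=h^2=0$, and a root has no cohomology.
\item An effective line bundle $H$ with $H^2>0$ is ample, and $h^0(H)=\frac12H^2+1$.
\item An effective, numerically primitive, isotropic line bundle $E$ has $h^0=1$ and $h^1=h^2=0$. We call it a \emph{half-fiber} and identify it with its unique divisor. This is a smooth elliptic curve, disjoint from the half-fiber $E+K$, and $\pi^{-1}(E)$ is connected.
\end{itemize}
Generators of $H^0(E_i)$ and $H^0(E_i+K)$ are denoted by $e_i$ and $e_i'$, and similarly for other letters. The pair $(e_i:e_i')$ defines a morphism $X\to\PP^1$.

If $r$ is a root orthogonal to a half-fiber $E$, then $r-E$ is a root as well. Hence
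\begin{equation}\label{restrict}
h^0(E,r|_E)=0.
\end{equation}

\begin{lemma}\label{bases}
Suppose that the diagram of $R(L)$ has a subdiagram $R_0$ of type $A_4$, $D_4$ or $2A_3$. Then $L$ is an integral combination of $K$ and of line bundles as follows, whose classes form a basis of a primitive sublattice of $\Num S$.
\begin{itemize}
\item[$(A_4)$] Half-fibers $E_1,E_2,E_3,F_0,F_1,F_2$ with $F_0\cdot F_1=F_0\cdot F_2=2$, and all other mutual intersections equal to $1$.
\item[$(D_4)$] Half-fibers $E_1,\ldots,E_5$ with mutual intersections $1$, and a line bundle $H$ with $H^2=4$ and $H\cdot E_i=2$.
\item[$(2A_3)$] Half-fibers $E_1,E_2$ with $E_1\cdot E_2=1$, and roots $B_1,B_2$ with $B_i\cdot E_j=1$ and $B_1\cdot B_2=2$.
\end{itemize}
\end{lemma}

\begin{proof}
The lattice spanned by $R_0$ is primitive, and $[L]$ lies in its orthogonal complement $\Lambda$. The lattice $\Lambda$ is even and hyperbolic of rank at least $4$, and its discriminant group has at most two generators. By \cite[Cor.~1.13.3]{Ni} it is determined by its rank and discriminant form, hence by the type of $R_0$.

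The complement of $\langle\alpha_6,\alpha_7,\alpha_8,\alpha_9\rangle$ contains $E_1,E_2,E_3,D-E_4-E_5,E_4,E_5$. The complement of $\langle\alpha_0,\alpha_6,\alpha_7,\alpha_8\rangle$ contains $E_1,\ldots,E_5,D-E_{10}$. The Gram determinants are $-5$ and $-4$, so these are bases.

In the last case the classes $B_i-E_1-E_2$ show that the stated Gram matrix defines $U\oplus\langle-4\rangle^2$. The elements $(1,2)$ and $(2,-1)$ of its discriminant group $(\ZZ/4)^2$ are orthogonal generators of square $3/4$ modulo $2$. This is the opposite of the discriminant form of $A_3(-1)^2$, as required.

In each case the isotropic basis vectors are effective after a common change of sign. We then lift the basis to $\Pic S$.
\end{proof}

The next lemma is where we use the connectedness theorem of \cite{Kn}.

\begin{lemma}\label{triple}
Let $E_1,E_2,F$ be half-fibers with $E_1\cdot E_2=1$, linearly independent in $\Num S/2\Num S$. Then $F$ does not contain the point $E_1\cap E_2$.
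\end{lemma}

\begin{proof}
Consider the automorphisms of $\Pic S$ that arise by deforming $S$ back to itself and act trivially on $\Num S$. Each has the form $M\mapsto M+c(M)K$, and the functionals $c$ that occur form a subgroup of $\Hom(\Num S,\ZZ/2)$.

Every nonzero class in $\Num S/2\Num S$ contains an ample $M$ with $R(M)=\emptyset$. By \cite[Thm.~1.1]{Kn}, the pairs $(S,M)$ and $(S,M+K)$ lie in the same component of the moduli space, because $[M]$ is not $2$-divisible. The resulting automorphism fixes $[M]$, so it is trivial on $\Num S$ by Lemma \ref{diagram}, and it has $c(M)=1$. Thus the functionals $c$ have no common nonzero zero, and every $c$ occurs.

Take $c$ with $c(E_1)=c(E_2)=0$ and $c(F)=1$. We may realize it by a path avoiding the surfaces with a $(-2)$-curve. If $F$ contained $E_1\cap E_2$, then this would hold on all small deformations of $S$, since $S$ is very general. By analytic continuation along the path, $F+K$ would contain the same point. But $F$ and $F+K$ are disjoint.
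\end{proof}

All three parametrizations rest on the following observation. It requires only upper bounds for dimensions, so we never have to prove that general data define a smooth surface.

\begin{lemma}\label{tower}
Let $\E'$ be a component of $\E_g$. Suppose that an algebraic construction, possibly involving choices, attaches data $d_0,\ldots,d_n$ to a very general $(S,L)\in\E'$, and that:
\begin{itemize}
\item[(i)] $d_0$ belongs to an irreducible moduli space of dimension $m_0$, which is dominated by a family over a rational variety;
\item[(ii)] for $i\geq1$, the datum $d_i$ is a point of a projective space of dimension at most $m_i$, defined by linear equations depending algebraically on $d_0,\ldots,d_{i-1}$;
\item[(iii)] the data determine $(S,L)$, and $m_0+\cdots+m_n=10$.
\end{itemize}
Then $\E'$ is unirational.
\end{lemma}

\begin{proof}
By (iii), the sequences that occur depend on at least ten parameters. Therefore $d_0$ is general, the projective spaces have dimension exactly $m_i$, and $d_i$ is a general point of its projective space. Over a dense open subset of the rational variety in (i), the linear equations now define successive projective bundles, where we shrink the base at each step. The total space is rational. Its general point comes from a unique member of $\E'$, which gives a dominant rational map to $\E'$.
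\end{proof}

Let $Q:=\PP^1\times\PP^1$, with coordinates $(e_1:e_1')$ and $(e_2:e_2')$. Let $\iota$ be the involution that changes the signs of $e_1'$ and $e_2'$. It has four fixed points. The invariant forms of bidegree $(2,2)$ define a base point free linear system $\PP^4$.

\begin{lemma}\label{elliptic}
Let $E$ denote a smooth curve of genus one, $p_i$ points of $E$, and $\eta,\vartheta$ distinct line bundles of order two on $E$. Condition (i) of Lemma \ref{tower} holds for the data $(E,\eta,p_1,\ldots,p_5)$ with $m_0=5$, and for the data $(E,\eta,\vartheta,p_1,p_2,p_3)$ with $m_0=3$.
\end{lemma}

\begin{proof}
For general $p_1,p_2$, the sections of $\O(p_j)$ and $\O(p_j)\otimes\eta$ embed the double cover defined by $\eta$ in $Q$, as a member $\Delta$ of the above $\PP^4$. Then $E=\Delta/\iota$, and $p_j$ is the image of $\Delta\cap\{e_j=0\}$. The variety of curves $\Delta$ with three marked points is birational to a $\PP^1$-bundle over $Q^3$. This proves the first claim.

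For the second, use the curves $cy^2=x(x-1)(x-b)$ with $p_1$ at infinity. Passing through two general points of the plane imposes two independent linear equations on $(b,c)$. So we obtain a family over an open subset of $\mathbb A^4$.
\end{proof}

\section{The root systems $A_4$ and $D_4$}\label{sec:AD}

In this section and the next, $(S,L)$ is a very general member of a component $\E'$. To recover $(S,L)$ it suffices to recover $S$ together with the line bundles of Lemma \ref{bases}.

\begin{proposition}\label{A4}
If the diagram of $R(L)$ contains $A_4$, then $\E'$ is unirational.
\end{proposition}

\begin{proof}
Take $E_i,F_j$ as in Lemma \ref{bases} and set $H:=E_1+E_2+E_3$. The three pencils $(e_i:e_i')$ define a finite map $X\to Y:=(\PP^1)^3$, and the image cycle has tridegree $(2,2,2)$. The involution $\sigma$ is induced by changing the signs of the $e_i'$.

No nonzero trilinear form vanishes on $X$. Indeed, in a relation $ae_3+be_3'=0$ with $a,b$ bilinear in the first two factors, $b$ would be divisible by $e_3$ on $X$. Since $E_1+E_2-E_3$ is a root, this forces $a=b=0$. Thus $X$ maps birationally onto a surface of tridegree $(2,2,2)$. By adjunction the conductor is trivial, so the map is an embedding. The equation of $X$ is even, because odd forms of tridegree $(2,2,2)$ vanish at the fixed points of $Y$. Counting dimensions, $H^0(H)$ and $H^0(H+K)$ are the spaces of even and odd trilinear forms.

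Put
\[ \eta:=K|_{F_0},\qquad p_i:=E_i\cap F_0,\qquad a_j:=F_j\cap F_0\quad(j=1,2),\qquad x:=F_1\cap F_2. \]
The $a_j$ are divisors of degree two on $F_0$, and $x\notin F_0$ by Lemma \ref{triple}. Our first datum is
\[ d_0:=\bigl(F_0,\eta,p_1,p_2,p_3,\O(a_1),\O(a_2)\bigr). \]
Lemma \ref{elliptic} applies to it, with $m_0=5$. Fix generators of the one-dimensional spaces $H^0(\O(p_i))$ and $H^0(\O(p_i)\otimes\eta)$, and scale $e_i,e_i'$ so that they restrict to these. Then $d_0$ determines the curve $\pi^{-1}(F_0)\subset Y$. The remaining data are $a_1$ and $a_2$, each in a pencil, and a point of $Y=(\PP^1)^3$ over $x$. The dimensions add up to $5+2+3=10$. It remains to show that these data determine the surface.

Let $Z:=F_1\cap(F_0+F_2)=a_1\sqcup\{x\}$. The data determine $\pi^{-1}(Z)\subset Y$. The line bundle $H-F_0-F_2$ is a root orthogonal to $F_1$. So by \eqref{restrict}, a section of $H$ or of $H+K$ that vanishes on $Z$ vanishes on $F_1$. Since $H-F_1$ is a half-fiber, there are, up to scalars, a unique even trilinear form $\ell$ and a unique odd one $\ell'$ vanishing on $\pi^{-1}(Z)$.

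The form $\ell$ is irreducible. Otherwise it would have a factor involving only one $\PP^1$, whereas both components of $\pi^*F_1+\pi^*(H-F_1)$ dominate each $\PP^1$. Hence $\{\ell=\ell'=0\}$ is a curve of degree two over each factor of $Y$. It contains $\pi^{-1}(F_1)$, which has the same degrees, so the two are equal. In the same way we recover $\pi^{-1}(F_2)$.

Finally, $C:=F_0+F_1+F_2$ satisfies
\[ (2H-C)^2=24-36+10=-2. \]
Thus an even form of tridegree $(2,2,2)$ that vanishes on $\pi^{-1}(C)$ vanishes on $X$. This determines $X$, together with $\sigma$ and the six half-fibers. Now apply Lemma \ref{tower}.
\end{proof}

\begin{proposition}\label{D4}
If the diagram of $R(L)$ contains $D_4$, then $\E'$ is unirational.
\end{proposition}

\begin{proof}
Take $H,E_i$ as in Lemma \ref{bases}. The $G_i:=H-E_i$ are half-fibers with $E_i\cdot G_i=2$, so $\phi(H)=2$. Hence $\pi^*H$ is a primitive ample class of square $8$ and has degree at least $4$ on every elliptic curve. By \cite{SD} it embeds $X$ in $\PP^5$ as an intersection of three quadrics.

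The space of linear forms is $V\oplus V'$, where $V:=H^0(H)$ and $V':=H^0(H+K)$ have dimension three. As $h^0(2H)=9$, the three-dimensional space of quadrics containing $X$ lies in $\Sym^2V\oplus\Sym^2V'$. It contains the five quadrics
\[ n_i:=u_iv_i-u_i'v_i', \]
where
\[ u_i:=e_ig_i,\quad v_i:=e_i'g_i'\ \in V,\qquad u_i':=e_ig_i',\quad v_i':=e_i'g_i\ \in V'. \]

Let $i,j,k$ be distinct. By Lemma \ref{triple}, none of $u_k,v_k,u_k'$ vanishes at $E_i\cap E_j$, whereas $u_i,u_j,u_i',u_j'$ do. Hence any three of the $u_i$ are linearly independent. The same holds for the $u_i'$ and for the $u_iv_i$, and therefore for the $n_i$. It follows that the $n_i$ cut out $X$, and that their linear relations are
\[ \sum a_in_i=\sum b_in_i=0 \]
for five distinct points $(a_i:b_i)\in\PP^1$.

Let $d_0$ consist of the three configurations $((a_i:b_i))_i$, $([u_i])_i$ and $([u_i'])_i$, each up to projective equivalence. They vary in a rational variety of dimension $2+2+2$. Fix representing vectors, and rescale $n_i,v_i,v_i'$ accordingly. Then $(v_1,\ldots,v_5)$ lies in the kernel of
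\begin{equation}\label{linear}
V^5\longrightarrow(\Sym^2V)^2,\qquad (w_i)\longmapsto\Bigl(\sum a_iu_iw_i,\ \sum b_iu_iw_i\Bigr).
\end{equation}

We claim that \eqref{linear} is surjective. If not, there are symmetric bilinear forms $\beta,\gamma$ on $V$, not both zero, such that $u_i$ lies in the kernel of $a_i\beta+b_i\gamma$ for all $i$. The binary cubic $\det(a\beta+b\gamma)$ then has five zeros, so it vanishes identically. If $\beta$ and $\gamma$ are dependent, then four of the $u_i$ lie in the kernel of a single nonzero form. Otherwise we have a pencil of singular conics. Either its members have a common singular point and at most two of them are double lines, or its members share a line that contains all their singular points. In every case three of the $u_i$ are dependent, a contradiction.

Thus $[v_1,\ldots,v_5]$ lies in a $\PP^2$ determined by $d_0$, and so does $[v_1',\ldots,v_5']$. These two points determine $X$ and $\sigma$ up to rescaling $V$ and $V'$. They also determine $H$ and the curves $\pi^{-1}(E_i)=X\cap\{u_i=u_i'=0\}$. Since $6+2+2=10$, Lemma \ref{tower} applies.
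\end{proof}

\section{Composition on the quadric and the root system $2A_3$}\label{sec:comp}

Take $E_1,E_2,B_1,B_2$ as in Lemma \ref{bases}, and set
\[ h:=E_1+E_2,\qquad G:=B_1+B_2. \]
Then $G$ is a half-fiber with $G\cdot E_j=2$. The pencils $(e_j:e_j')$ define a finite flat double cover $f:X\to Q$ with $f\sigma=\iota f$.

Unless stated otherwise, \emph{all sheaves on $Q$ are $\iota$-equivariant, and $\Hom$ and $H^i$ denote invariant parts}. We identify sheaves on $S$ with $\sigma$-equivariant sheaves on $X$. Thus $f_*$ and $f^*$ pass between $S$ and $Q$, and $H^i(Q,f_*M)=H^i(S,M)$.

Let $\chi$ be $\O_Q$ with the sign action, so that $f^*\chi=K$. Linearize $\O(1,0)$ and $\O(0,1)$ so that they pull back to $E_1$ and $E_2$, and write $\O(n):=\O(n,n)$. Then $\omega_Q=\O(-2)$, and duality for $f$ reads
\begin{equation}\label{duality}
(f_*M)^\vee\simeq f_*(2h+K-M)
\end{equation}
for a line bundle $M$ on $S$.

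We study the rank two bundles
\[ \F_i:=f_*B_i,\qquad \W:=f_*G. \]
Forgetting the action, $\det f_*M$ is the norm of $\pi^*M$ twisted by $\O(-2)$. At a fixed point of $\iota$, the fiber of $f_*M$ is the regular representation, since $\sigma$ acts freely. Therefore
\[ \det\F_i\simeq\chi,\qquad\det\W\simeq\chi(2). \]
In particular there are exact sequences on $S$
\begin{equation}\label{taut}
0\longrightarrow\O_S(K-B_i)\longrightarrow f^*\F_i\longrightarrow\O_S(B_i)\longrightarrow0.
\end{equation}

Fix $i$ for the moment, and write $B=B_i$ and $\F=\F_i$. The line bundle $H:=B+h$ has square $4$, and $G_j:=H-E_j$ is a half-fiber for $j=1,2$. The sections $g_1,g_1',g_2,g_2'$ give a map
\[ \mathrm{ev}:\ \O(1,0)\oplus\chi(1,0)\oplus\O(0,1)\oplus\chi(0,1)\longrightarrow f_*H=\F(1). \]

\begin{lemma}\label{resolution}
\begin{itemize}
\item[(i)] The map $\mathrm{ev}$ is surjective with kernel $\O\oplus\chi$. This kernel is given by the unique linear relation among the sections in each row of
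\begin{equation}\label{relations}
\begin{array}{llll}
e_1g_1,& e_1'g_1',& e_2g_2,& e_2'g_2'\ \in H^0(H),\\
e_1g_1',& e_1'g_1,& e_2g_2',& e_2'g_2\ \in H^0(H+K).
\end{array}
\end{equation}
In particular, the coefficients of these two relations determine $\F$.
\item[(ii)] Each of the four components of $\mathrm{ev}$ vanishes at only finitely many points of $Q$, and these points depend only on $\F$.
\item[(iii)] $h^0(\sEnd\F)=1$ and $h^1(\sEnd\F)=h^1(\sEnd\F(-2))=3$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We first forget the action. The bundle $\F$ has no cohomology, because $B$ and $B+K$ are roots. The bundles $\F(0,1)$ and $\F(1,0)$ have no higher cohomology, and their sections are spanned by $g_1,g_1'$ and by $g_2,g_2'$. Hence the cone of $\mathrm{ev}$ is right orthogonal to $\O(1,1)$, $\O(1,0)$ and $\O(0,1)$. Since $(\O,\O(1,0),\O(0,1),\O(1,1))$ is a full exceptional collection, the kernel and cokernel of $\mathrm{ev}$ are trivial bundles. The cokernel is zero, as $\F(1)^\vee\simeq\F(-1)$ has no sections. Now take invariant and anti-invariant global sections, and use $h^0(H)=h^0(H+K)=3$.

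(ii) If $g_j$ vanished along a curve in $Q$, then the irreducible curve $\pi^{-1}(G_j)$ would be a pullback from $Q$. But $G_j$ is not a combination of $E_1$ and $E_2$. The same applies to $g_j'$. Each of the four components spans the relevant space of homomorphisms, so its zeros depend only on $\F$.

(iii) We have $\sEnd\F=f_*(f^*\F^\vee(B))$. By \eqref{taut} there is an exact sequence
\[ 0\longrightarrow\O_S\longrightarrow f^*\F^\vee(B)\longrightarrow\O_S(2B+K)\longrightarrow0. \]
The last line bundle has square $-8$, so it has $h^0=h^2=0$ and $h^1=3$. This gives the cohomology of $\sEnd\F$. The remaining equality is Serre duality.
\end{proof}

Tensoring \eqref{taut} for $i=2$ with $B_1$ and pushing forward, we obtain the composition sequence
\begin{equation}\label{composition}
0\longrightarrow\N\longrightarrow\F_1\otimes\F_2\stackrel{\mu}{\longrightarrow}\W\longrightarrow0,\qquad\N:=f_*(B_1-B_2+K).
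\end{equation}
Here $\mu$ is multiplication of sections. The sections of $G$ and $G+K$ define a map $s:\O\oplus\chi\to\W$. Its determinant is an invariant form of bidegree $(2,2)$. Let $\Delta\subset Q$ be the zero scheme of this form, let $\vartheta$ be the cokernel of $s$, and let
\[ \mu_0:\F_1\otimes\F_2\longrightarrow\vartheta \]
be the map induced by $\mu$.

\begin{lemma}\label{curve}
The scheme $\Delta$ is a smooth curve on which $\iota$ acts freely. On the elliptic curve $E:=\Delta/\iota$, the sheaves $\eta:=\chi|_E$ and $\vartheta$ are distinct line bundles of order two. The map $\mu_0$ induces an isomorphism
\begin{equation}\label{twist}
\F_2|_E\simeq\F_1^\vee|_E\otimes\vartheta\simeq\F_1|_E\otimes\eta\otimes\vartheta.
\end{equation}
\end{lemma}

Here and below, $|_E$ means restriction to $\Delta$ followed by descent.

\begin{proof}
The fiber of $f$ over a fixed point of $\iota$ is the preimage of a point where $E_1$ or $E_1+K$ meets $E_2$ or $E_2+K$. By Lemma \ref{triple}, neither $G$ nor $G+K$ passes through such a point. So at a fixed point the two components of $s$ are nonzero, and they lie in different eigenspaces. Hence $\Delta$ is a curve avoiding the fixed points. As $\Delta$ is connected, $\eta$ has order two.

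The curves $G$ and $G+K$ are disjoint. So for every $x\in Q$, the image of $s$ at $x$ contains a section of $\pi^*G|_{f^{-1}(x)}$ without zeros. In particular $s$ has rank at least one everywhere, and $\vartheta$ is a line bundle on $\Delta$.

Let $x\in\Delta$, and let $A$ be the two-dimensional algebra of functions on $f^{-1}(x)$. In suitable trivializations, the fiber of $\mu_0$ at $x$ is the multiplication map $A\otimes A\to A/\mathbb C\cdot1$. This pairing is perfect, because $\mathbb C\cdot1$ contains no nonzero ideal. This proves \eqref{twist}. Taking determinants gives $\vartheta^2\simeq\O_E$.

Both $s$ and $s\otimes\chi$ are bijective on $H^0$, and $H^1(\O\oplus\chi)=0$. So neither $\vartheta$ nor $\vartheta\otimes\eta$ has a section. Thus $\Pic^0E$ has four points of order dividing two. This group is connected of dimension $h^1(\O_E)=1$, so it must be an elliptic curve. Hence $E$, and therefore $\Delta$, has a component that is not rational. A curve of bidegree $(2,2)$ with this property is smooth.
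\end{proof}

Set $\K:=\ker\mu_0$. The next lemma says that $\mu_0$ determines the surface up to two linear parameters.

\begin{lemma}\label{recover}
The spaces $\Hom(\K,\O)$ and $\Hom(\K,\chi)$ have dimension at most two. The subsheaf $\N\subset\K$ is the common kernel of a nonzero element of each of them. The inclusion $\N\subset\F_1\otimes\F_2$ determines $(S,E_1,E_2,B_1,B_2)$ and $f$.
\end{lemma}

\begin{proof}
By construction there is an exact sequence
\[ 0\longrightarrow\N\longrightarrow\K\longrightarrow\O\oplus\chi\longrightarrow0. \]
By \eqref{duality} we have $\N^\vee=f_*(2h-B_1+B_2)$, and $2h-B_1+B_2$ is a half-fiber. So $\Hom(\N,\O)$ and $\Hom(\N,\chi)$ have dimension one. The first two claims follow.

The quotients in \eqref{taut} embed $X$ equivariantly in $\PP(\F_1)\times_Q\PP(\F_2)$, and the tautological line bundles restrict to $B_1$ and $B_2$. Over a point $x\in Q$, the fiber of this product is a smooth quadric in $\PP^3$. The fiber of $\N$ defines the line spanned by the length two scheme $f^{-1}(x)$. This scheme embeds in each factor of the quadric, so the line is not a ruling. Hence the line meets the quadric exactly in $f^{-1}(x)$. Thus $X$ is the subscheme cut out by $\N$.
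\end{proof}

\begin{lemma}\label{general}
For $i=1,2$, the four components of $\mathrm{ev}$ have no zeros on $\Delta$, and $\dim\End(\F_i|_E)\leq2$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. Put $r:=\dim\End(\F_1|_E)$, which equals $\dim\End(\F_2|_E)$ by \eqref{twist}. Let $\F$ be either of the two bundles. Lemma \ref{resolution}(iii) and the sequence
\[ 0\longrightarrow\sEnd\F(-2)\longrightarrow\sEnd\F\longrightarrow\sEnd\F|_\Delta\longrightarrow0 \]
give
\begin{equation}\label{kernel}
\dim\ker\bigl(H^1(\sEnd\F)\to H^1(\sEnd\F|_E)\bigr)=3-(r-1)=4-r.
\end{equation}
So the deformations of $\F$ that preserve $\F|_E$ depend on at most $4-r$ parameters.

The collections $(S,E_1,E_2,B_1,B_2,f)$ depend on $12$ parameters: ten for $S$, and two for rescaling $e_1'$ and $e_2'$. We count those with a given pair $(\Delta,\F_1)$. There are two choices for $\vartheta$. By \eqref{twist} and \eqref{kernel}, the bundle $\F_2$ then depends on at most $4-r$ parameters. The map $\mu_0$ depends on $r-1$ parameters up to a scalar, and Lemma \ref{recover} adds at most two. The total is at most five.

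Hence the pairs $(\Delta,\F_1)$ that occur depend on at least seven parameters. But $\Delta$ lies in $\PP^4$, and $\F_1$ depends on at most three parameters by Lemma \ref{resolution}(iii). Thus $\F_1$ varies in a three-dimensional family, and $\Delta$ is a general member of $\PP^4$, independently of $\F_1$. As this linear system has no base points, the first claim follows from Lemma \ref{resolution}(ii).

Now fix $\Delta$ and let $\F_1$ vary. By Atiyah's classification \cite{At}, an irreducible family of rank two bundles on $E$ with determinant $\eta$ has at most one modulus. So \eqref{kernel} gives $3\leq1+(4-r)$, that is, $r\leq2$.
\end{proof}

\begin{proposition}\label{2A3}
If the diagram of $R(L)$ contains $2A_3$, then $\E'$ is unirational.
\end{proposition}

\begin{proof}
The line bundles $\O(1,0)|_E$ and $\O(0,1)|_E$ have degree one. Let $p_j$ and $p_j'$ be the zeros of $e_j$ and $e_j'$ on $E$. These four points are distinct, since $\Delta$ avoids the fixed points of $\iota$.

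An unstable bundle of rank two and degree zero on $E$ splits, and has at least four independent endomorphisms. So $\F_1|_E$ is semistable by Lemma \ref{general}, and it has a quotient line bundle of degree zero \cite{At}. Equivalently, $\F_1(1)|_E$ has a quotient line bundle $M_1$ of degree two. By \eqref{twist}, $\F_2(1)|_E$ has the quotient $M_2:=M_1\otimes\eta\otimes\vartheta$. Our first datum is
\[ d_0:=(E,\eta,\vartheta,p_1,p_2,M_1). \]
Lemma \ref{elliptic} applies to it, with $m_0=3$. Fix generators of $H^0(\O(p_j))$ and $H^0(\O(p_j)\otimes\eta)$, and scale $e_j,e_j'$ to match them. Then $d_0$ determines $\Delta\subset Q$.

Fix $i$. By Lemma \ref{general}, each component of $\mathrm{ev}$ defines a subbundle of degree one of $\F_i(1)|_E$. The kernel of $\F_i(1)|_E\to M_i$ is a subbundle of degree two, so it is none of these. Hence $g_j$ and $g_j'$ have nonzero images
\[ \bar g_j\in H^0(M_i(-p_j)),\qquad \bar g_j'\in H^0(M_i(-p_j)\otimes\eta). \]
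These spaces have dimension one and depend only on $d_0$. We fix generators of them, and scale $g_j,g_j'$ so that they map to these generators.

The relation in the first row of \eqref{relations} now gives a relation with the same coefficients among
\[ e_1\bar g_1,\quad e_1'\bar g_1',\quad e_2\bar g_2,\quad e_2'\bar g_2'\ \in H^0(E,M_i). \]
These nonzero sections vanish at $p_1,p_1',p_2,p_2'$, respectively. Since $\deg M_i=2$, they are not all proportional, so they span the two-dimensional space $H^0(E,M_i)$. Thus the coefficients of the relation lie in a $\PP^1$ determined by $d_0$. The same holds for the second row of \eqref{relations}.

The remaining data are as follows.
\begin{itemize}
\item The two relations for $\F_1$ and the two for $\F_2$. They lie in four projective lines, and determine $\F_1$ and $\F_2$ by Lemma \ref{resolution}(i).
\item The class of $\mu_0$ in the projectivization of $\Hom(\F_1\otimes\F_2,\vartheta)\simeq\End(\F_1|_E)$. This projective space has dimension at most one by Lemma \ref{general}. The class determines $\K$.
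\item The classes of the two homomorphisms in Lemma \ref{recover}. Each lies in a projective space of dimension at most one.
\end{itemize}
By Lemma \ref{recover}, the data determine $(S,L)$. Since $3+4+1+2=10$, we conclude by Lemma \ref{tower}.
\end{proof}

\section{A pluricanonical form on the remaining components}\label{sec:form}

Let $N:=U\oplus\mathfrak N(2)$, and let $\D$ be its ten-dimensional period domain. We identify $N^\vee/N$ with $\VV:=\mathfrak N/2\mathfrak N$, equipped with the quadratic form $q(x)=x^2/2\bmod2$. The map $\Or^+(N)\to\Or(\VV)$ is surjective. By \cite[\S3]{GH} and Lemma \ref{diagram}, the component $\widehat\E'$ is birational to $\Gamma_L\backslash\D$, where $\Gamma_L\subset\Or^+(N)$ is the preimage of the reduction modulo $2$ of the Weyl group of $R(L)$.

Write $\VV$ as an orthogonal sum of four anisotropic planes $P_1,\ldots,P_4$ and a hyperbolic plane. Fix a nonzero isotropic vector $v$ in the latter, and define a set of $24$ nonisotropic vectors by
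\[ \m:=\{a,\ a+v\;|\; a\in P_i\setminus\{0\},\ 1\leq i\leq4\}. \]
It is preserved by the transvections $t_r$ with $r\in\m$. Let $\Gamma\subset\Or^+(N)$ be the preimage of the group that they generate.

\begin{lemma}\label{embedding}
If condition (e) of Theorem \ref{main} fails, then $\Gamma_L$ is conjugate to a subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
The components of the diagram of $R(L)$ are of type $A_1$, $A_2$ or $A_3$, and at most one is $A_3$. Suppose that there are $c\geq5$ of them, and that the diagram arises from $T$ by deleting $s$ nodes. Then $c\leq s+2$. If $c\leq s+1$, the diagram has at most $11-c\leq6$ nodes. If $c=s+2$, then node $7$ is deleted and nodes $0,8,9$ are not, so at least three components lie in the chain $1,\ldots,6$. In both cases $c=5$, no component is $A_3$, and at least two are $A_1$.

So in every case the diagram is a disjoint union of at most four pieces. The first piece is a subdiagram of $A_3$, and the others are subdiagrams of $A_2$. Let $a_i,b_i$ be a basis of $P_i$. Send the nodes of $A_3$ to $a_1,b_1,a_1+v$, and those of the $i$-th piece to $a_i,b_i$ for $i\geq2$.

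These vectors are linearly independent. So are the simple roots of $R(L)$ modulo $2$, and the assignment preserves $q$ and all products. By Witt's theorem it extends to an element of $\Or(\VV)$.
\end{proof}

For $x\in\VV$, let $\nu(x)$ be the number of elements of $\m$ orthogonal to $x$. If $x\cdot v=1$, then $\nu(x)=12$. If $x\cdot v=0$ and $x$ has $k$ nonzero components in $P_1,\ldots,P_4$, then $\nu(x)=24-4k$ and $q(x)\equiv k\bmod2$. Writing $m$ for the characteristic function of $\m$, we obtain
\begin{equation}\label{nu}
\nu(x)=12+8m(x)\ \text{ if } q(x)=1,\qquad\nu(x)\geq8\ \text{ if } q(x)=0.
\end{equation}

For $r\in\VV$ with $q(r)=1$, let $\mathcal H_r\subset\D$ be the union of the hyperplanes $l^\perp$, where $l\in N^\vee$ has square $-1$ and class $r$.

\begin{lemma}\label{product}
There is a Borcherds product $\Psi$ of weight $6$ for $\Gamma$, with a character of finite order, whose divisor is $\sum_{r\in\m}\mathcal H_r$. Its input has constant term $\nu(x)-12$ at each isotropic $x\in\VV$.
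\end{lemma}

\begin{proof}
The Weil representation on functions on $\VV$ is given by
\[ (\mathsf Tu)(x)=(-1)^{q(x)}u(x),\qquad(\mathsf Su)(x)=\tfrac1{32}\sum_y(-1)^{x\cdot y}u(y). \]
It factors through $\operatorname{SL}_2(\ZZ/2)$. Let $w$ be the function equal to $\frac23(\nu-12)$ on isotropic vectors and to zero elsewhere. By \eqref{nu} we have $\mathsf Sm=\frac1{16}(\nu-12)=\frac12m+\frac3{32}w$. Applying $\mathsf S$ gives $\mathsf Sw=8m-\frac12w$.

Put $\mathsf q:=e^{2\pi i\tau}$. The Dedekind eta quotient $\psi:=\eta(2\tau)^8/\eta(\tau)^{16}=1+O(\mathsf q)$ has weight $-4$ for $\Gamma_0(2)$, and
\[ \psi|\mathsf S=\tfrac1{16}\,\eta(\tau/2)^8/\eta(\tau)^{16}=\tfrac1{16}\bigl(\mathsf q^{-1/2}-8+O(\mathsf q^{1/2})\bigr). \]
Since $\mathsf Tw=w$, the function
\[ \psi\,w+(\psi|\mathsf S)\,\mathsf Sw+(\psi|\mathsf S\mathsf T)\,\mathsf T\mathsf Sw=\mathsf q^{-1/2}m+\tfrac32w+O(\mathsf q^{1/2}) \]
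is a weakly holomorphic modular form of weight $-4$ for the Weil representation. It is $\Gamma$-invariant, its coefficients of nonpositive index are integers, and its constant term at $0\in\VV$ is $12$. Now apply \cite[Thm.~13.3]{Bo2}.
\end{proof}

\begin{proposition}\label{nonnegative}
The variety $\Gamma\backslash\D$ has nonnegative Kodaira dimension.
\end{proposition}

\begin{proof}
We have $\dim\D\geq9$ and $-1\in\Gamma$. So $\Gamma\backslash\D$ has a projective toroidal compactification with canonical singularities and no branch divisors in the boundary, and the ramification divisors in $\D$ are the mirrors of the reflections in $\Gamma$. See \cite[Thm.~2.1]{GHS}, with the supplements in \cite[Appendix]{Ma1} and \cite{Ma2}. It therefore suffices to find a form $\Theta$ of weight $10$, with a character of finite order, that vanishes to order at least one on all mirrors and all boundary divisors. Indeed, $\Theta^n(dz)^{\otimes n}$ is then a pluricanonical form for sufficiently divisible $n$.

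Let $\Phi$ be Borcherds' form of weight $4$ for $\Or^+(N)$, whose divisor consists of the hyperplanes orthogonal to the roots of $N$ \cite{Bo1}. We take $\Theta:=\Phi\Psi$.

\smallskip\noindent\emph{Mirrors.} A reflection in $\Or^+(N)$ is defined either by a root of $N$ or by a vector $l\in N^\vee$ of square $-1$. In the first case $\Phi$ vanishes on its mirror. In the second case it acts on $\VV$ as $t_r$, where $r$ is the class of $l$. If it belongs to $\Gamma$, then $t_r$ fixes $v$ and preserves each $P_i+\langle v\rangle$. So $r\cdot v=0$, and $r$ has a nonzero component in some $P_i$. Then $t_r(a)=a+r$ for some $a\in P_i$, whence $r\in\m$. Thus $\Psi$ vanishes on the mirror.

\smallskip\noindent\emph{Boundary.} Consider a zero-dimensional cusp, given by a primitive isotropic vector $e\in N$. A boundary divisor in the chart at $e$ corresponds to a primitive vector $x$ of the translation lattice of $\Gamma$ that lies in the closed positive cone. The order $\ord_x$ of a form along this divisor is the minimum of $(\lambda,x)$ over its Fourier exponents $\lambda$. It is nonnegative, and superadditive in $x$. Isotropic vectors $x$ give the divisors over the adjacent one-dimensional cusps. There are two $\Or^+(N)$-orbits of vectors $e$, of divisibility one and two \cite{St}.

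Suppose that $e$ has divisibility one. Then the translation lattice is $\mathfrak N(2)$. Every nonzero vector of its closed positive cone is a sum of primitive isotropic vectors of that cone \cite[Cor.~4.6]{CDGK}. So we may assume that $x$ is primitive isotropic.

In this case $\ord_x\Psi$ is the product of $x$ with the Weyl vector of an adjacent chamber. By \cite[Thm.~10.4]{Bo2}, it is $\frac1{24}$ times the constant term of the product of three series: the Eisenstein series of weight two, the theta series of $x^\perp/x\simeq E_8(-2)$, and the input of $\Psi$ reduced to this lattice. The zero vector contributes the constant terms of the input at $0$ and at $x$, whose sum is $12+(\nu(x)-12)$. The halves of the $240$ roots $\alpha$ of $E_8$ contribute $\sum_\alpha\bigl(m(\alpha)+m(\alpha+x)\bigr)=2\nu(x)$. There are no other contributions. Hence, by \eqref{nu},
\[ \ord_x\Psi=\frac{\nu(x)}8\geq1. \]

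Suppose that $e$ has divisibility two. Then $e^\perp/e\simeq M:=U\oplus E_8(-2)$, and the translation lattice is contained in $M^\vee$. In each chamber the Weyl vector $\rho$ of $\Phi$ is a primitive isotropic vector of $M$ of divisibility one; see \cite{Bo1} and \cite[Thm.~2.2]{KMY}. Choose a chamber whose closure contains $x$. Then $\ord_x\Phi=(\rho,x)$ is a positive integer, unless $x$ is a multiple of $\rho$. In the latter case the divisor lies over the one-dimensional cusp spanned by $e$ and $\rho$. It then also appears in the chart at $\rho$, which we have already treated.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{bounds}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{A4}, \ref{D4} and \ref{2A3} show that (e) implies (a). The map $\E'\to\widehat\E'$ is finite and surjective. So (a) implies (b) and (c), and each of these implies (d). If (e) fails, then $\widehat\E'$ is generically finite over $\Gamma\backslash\D$ by Lemma \ref{embedding}. In that case (d) fails by Proposition \ref{nonnegative}.
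\end{proof}

\begin{proof}[Proof of Corollary \ref{bounds}]
We use the notation preceding Lemma \ref{diagram}. The basis dual to the $\alpha_i$ is
\[ \omega_i=E_1+\cdots+E_i\ \ (1\leq i\leq7),\quad\omega_8=2D-E_9-E_{10},\quad\omega_9=D-E_{10},\quad\omega_0=D. \]
Write $x\succeq y$ if $x-y$ lies in the closed positive cone. Then $\omega_7\succeq\cdots\succeq\omega_1\succeq0$ and $\omega_0,\omega_8\succeq\omega_9\succeq0$. We have $[L]=\sum_{i\in I}c_i\omega_i$ with positive integers $c_i$, where $I$ is the set of nodes of $T$ outside the diagram of $R(L)$.

Suppose that the component of $(S,L)$ is not unirational. Then $I$ meets every subdiagram $A_4$ and $D_4$ of $T$. In each of the following five cases, the listed subdiagrams force $[L]\succeq L_0$.
\[
\begin{array}{l|l|l|r|r}
\text{case}&\text{subdiagrams}&L_0&L_0^2&L_0\cdot E_1\\ \hline
7\in I&3456&\omega_3+\omega_7&84&8\\
7\notin I;\ 6\in I&2345,\ 0789&\omega_2+\omega_6+\omega_9&88&8\\
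6,7,8\notin I&5678,\ 6789,\ 0678&\omega_5+\omega_9+\omega_0&98&9\\
6,7\notin I;\ 5,8\in I&1234&\omega_1+\omega_5+\omega_8&94&8\\
5,6,7\notin I;\ 8\in I&4567,\ 5670&\omega_4+\omega_8+\omega_0&124&10
\end{array}
\]
Therefore $\phi(L)=L\cdot E_1\geq8$ and $L^2\geq84$. Equality $L^2=84$ holds only for
\[ [L]=\omega_3+\omega_7=2(E_1+E_2+E_3)+E_4+E_5+E_6+E_7. \]
This class has the stated $\phi$-vector. It is primitive, so it defines a single component of $\E_{43}$ by \cite[Thm.~1.1]{Kn}. Its root system is $A_3+2A_2+A_1$, so this component is not unirational.
\end{proof}

\begin{remark}
The construction of \S\ref{sec:comp} cannot be dispensed with. The class $\omega_2+\omega_6+\omega_9$ has genus $45$, $\phi$-vector $(8,8,9,9,9,9,10,10,10,11)$ and root system $2A_3+A_1$. Its component is unirational by Proposition \ref{2A3}, and is not covered by \S\ref{sec:AD}.
\end{remark}

\begin{question}
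Which of the unirational components of $\E_g$ and $\widehat\E_g$ are rational, or stably rational?
\end{question}

\begin{thebibliography}{99}

\bibitem{At} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. \textbf{7} (1957), 414--452.

\bibitem{Ba} W.~Barth, \emph{Moduli of vector bundles on the projective plane}, Invent. Math. \textbf{42} (1977), 63--91.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{Bh} M.~Bhargava, \emph{Higher composition laws I}, Ann. of Math. \textbf{159} (2004), 217--250.

\bibitem{BHK} M.~Bhargava, W.~Ho, A.~Kumar, \emph{Orbit parametrizations for $K3$ surfaces}, Forum Math. Sigma \textbf{4} (2016), e18.

\bibitem{Bo1} R.~E.~Borcherds, \emph{The moduli space of Enriques surfaces and the fake monster Lie superalgebra}, Topology \textbf{35} (1996), 699--710.

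\bibitem{Bo2} R.~E.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{Ca} G.~Casnati, \emph{The moduli space of Enriques surfaces with a polarization of degree $4$ is rational}, Geom. Dedicata \textbf{106} (2004), 185--194.

\bibitem{CDGK} C.~Ciliberto, T.~Dedieu, C.~Galati, A.~L.~Knutsen, \emph{Irreducible unirational and uniruled components of moduli spaces of polarized Enriques surfaces}, arXiv:1809.10569.

\bibitem{Co} F.~R.~Cossec, \emph{On the Picard group of Enriques surfaces}, Math. Ann. \textbf{271} (1985), 577--600.

\bibitem{CD} F.~R.~Cossec, I.~V.~Dolgachev, \emph{Enriques surfaces I}, Progr. Math. \textbf{76}, Birkh\"auser, 1989.

\bibitem{Do} I.~V.~Dolgachev, \emph{A brief introduction to Enriques surfaces}, Adv. Stud. Pure Math. \textbf{69} (2016), 1--32.

\bibitem{DH} M.~Dutour Sikiri\'c, K.~Hulek, \emph{Moduli of polarized Enriques surfaces -- computational aspects}, arXiv:2302.01679.

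\bibitem{GH} V.~Gritsenko, K.~Hulek, \emph{Moduli of polarized Enriques surfaces}, in: $K3$ surfaces and their moduli, Progr. Math. \textbf{315}, Birkh\"auser, 2016; arXiv:1502.02723.

\bibitem{GHS} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran, \emph{The Kodaira dimension of the moduli of $K3$ surfaces}, Invent. Math. \textbf{169} (2007), 519--567.

\bibitem{KMY} S.~Kawaguchi, S.~Mukai, K.-I.~Yoshikawa, \emph{Resultants and the Borcherds $\Phi$-function}, arXiv:1308.6454.

\bibitem{Kn} A.~L.~Knutsen, \emph{On moduli spaces of polarized Enriques surfaces}, J. Math. Pures Appl. \textbf{144} (2020), 106--136; arXiv:2001.10769.

\bibitem{Ko1} S.~Kond\=o, \emph{The rationality of the moduli space of Enriques surfaces}, Compositio Math. \textbf{91} (1994), 159--173.

\bibitem{Ko2} S.~Kond\=o, \emph{The moduli space of Enriques surfaces and Borcherds products}, J. Algebraic Geom. \textbf{11} (2002), 601--627.

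\bibitem{Ma1} S.~Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. \textbf{212} (2018), 859--911.

\bibitem{Ma2} S.~Ma, \emph{Irregular cusps of orthogonal modular varieties}, arXiv:2101.02950.

\bibitem{Ni} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{SD} B.~Saint-Donat, \emph{Projective models of $K$-$3$ surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem{St} H.~Sterk, \emph{Compactifications of the period space of Enriques surfaces I}, Math. Z. \textbf{207} (1991), 1--36.

\bibitem{Ve1} A.~Verra, \emph{The \'etale double covering of an Enriques surface}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{41} (1983), 131--167.

\bibitem{Ve2} A.~Verra, \emph{A short proof of the unirationality of $\mathcal A_5$}, Indag. Math. \textbf{46} (1984), 339--355.

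\bibitem{Wo} M.~M.~Wood, \emph{Gauss composition over an arbitrary base}, Adv. Math. \textbf{226} (2011), 1756--1771.

\end{thebibliography}

\end{document}
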